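\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\eps}{\varepsilon}

\title{The colorful Tverberg conjecture for generic multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The colorful Tverberg conjecture of B\'ar\'any and Larman asks for a splitting of $d+1$ color classes of $k$ points in $\R^d$ into $k$ transversals whose convex hulls share a point. For $d\ge 3$, it has been proved when $k$ or $k+1$ is prime.

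First, we show that for multisets, primality can be replaced by a genericity condition. If the multiplicities satisfy no approximate integer relation with bounded coefficients, then the conjecture holds in every dimension, for every position of the points, and even for continuous maps. For $N$ distinct points and every $k$, this covers all but an $\mathcal O_N(1/k)$ fraction of the possible multiplicities. For points in fixed positions, the exceptional fraction is $\mathcal O_d(N^{d^2+d+5}/k)$. The key step is that a fractional colorful Tverberg point can be chosen so that $d$ of the $d+1$ colors are individually redundant.

Second, we consider the weak colorful Tverberg problem of Barabanshchikova, Ivanov, and Polyanskii. As $k\to\infty$, the required radius tends to zero in probability for samples from arbitrary bounded distributions. It tends to zero in the worst case when the least prime factor of $k$ or of $k+1$ tends to infinity.
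\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem~\cite{Tv} says that \textit{every set of $(k-1)(d+1)+1$ points in $\R^d$ can be split into $k$ parts whose convex hulls have a common point}. In 1992, B\'ar\'any and Larman~\cite{BL} proposed a colorful counterpart. We state it in the language of~\cite{BIP}.

A \emph{transversal} of multisets $Q_1,\dots,Q_{d+1}$ consists of one element from each of them. If every $Q_i$ has $k$ elements, then a \emph{complete system of disjoint transversals} is a family of $k$ transversals that together use each element exactly once.

\begin{conj}[colorful Tverberg conjecture]\label{conj:BL}
Any $k$-point multisets $Q_1,\dots,Q_{d+1}$ in $\R^d$ have a complete system of disjoint transversals whose convex hulls share a point.
\end{conj}

The cases $d\le 2$ and $k=2$ appear in~\cite{BL}, the latter with a proof by Lov\'asz. Blagojevi\'c, Matschke, and Ziegler~\cite{BMZ} proved the conjecture when $k+1$ is prime, and Sober\'on~\cite{Sob} recently deduced from their theorem the case when $k$ is prime. The work closest to ours is by Joji\'c, Panina, and \v Zivaljevi\'c~\cite{JPZ}. They treat $k+1=p^e$, with $p$ prime, provided that in each color the multiplicities are $1,p,\dots,p^{e-1}$, each occurring $p-1$ times. For $d\ge3$, all these results confine $k$ to a set of density zero.

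The no-dimensional theorems initiated by Adiprasito, B\'ar\'any, Mustafa, and Terpai~\cite{ABMT} apply to every $k$, but they only provide a ball meeting all the convex hulls. Barabanshchikova, Ivanov, and Polyanskii~\cite{BIP} found the optimal dimension-free radius and asked what can be gained with $d+1$ colors in $\R^d$.

\begin{problem}[weak colorful Tverberg problem]\label{prob:weak}
Estimate the infimum $R(d,k)$ of the numbers $R$ with the following property. Any $k$-point multisets $Q_1,\dots,Q_{d+1}\subset\R^d$ have a complete system of disjoint transversals whose convex hulls all meet one ball of radius $R\cdot\diam(Q_1\cup\dots\cup Q_{d+1})$.
\end{problem}

The main theorem of~\cite{BIP} gives $R(d,k)\le\sqrt{(k-1)/(2k(d+1))}$. This bound does not improve as $k$ grows, whereas Conjecture~\ref{conj:BL} predicts $R(d,k)=0$.

\smallskip

To state our results, we separate the positions of the points from their multiplicities. Let $V_1,\dots,V_{d+1}$ be disjoint nonempty finite sets, let $V$ be their union, and put $N=|V|$. The elements of $V_i$ are the vertices of \emph{color}~$i$. The join
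\[
K=V_1*\dots*V_{d+1}
\]
is the simplicial complex whose faces have at most one vertex of each color. Its \emph{facets} are the faces that use all colors.

A \emph{pattern of size $k$} is a vector $w\in\mathbb Z_{\ge0}^V$ with $\sum_{v\in V_i}w_v=k$ for every~$i$. We identify a face with its indicator vector, so that the facets are the patterns of size~$1$. A pattern $w$ of size $k$ is \emph{solvable} for a continuous map $f\colon K\to\R^d$ if there are facets $\sigma_1,\dots,\sigma_k$, not necessarily distinct, with
\[
w=\sigma_1+\dots+\sigma_k
\qquad\text{and}\qquad
f(\sigma_1)\cap\dots\cap f(\sigma_k)\ne\emptyset .
\]
If $f$ is affine on each face (for short, \emph{affine}), this is exactly Conjecture~\ref{conj:BL} for the multisets $Q_i$ that contain $w_v$ copies of $f(v)$ for each $v\in V_i$.

Since all colors have the same total, $d$ of the multiplicities are determined by the others. Fix a set $V^\circ$ obtained from $V$ by deleting one vertex of each of the colors $2,\dots,d+1$.

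\begin{dfn}\label{dfn:generic}
A pattern $w$ is \emph{generic} if
\[
\Big|\sum_{v\in V^\circ}a_vw_v\Big|\ \ge\ N^3\,N!
\]
for all integers $a_v$, $v\in V^\circ$, that are not all zero and satisfy $|a_v|\le N!$.
\end{dfn}

Our main result is that this condition can take the place of primality.

\begin{thm}\label{thm:generic}
For every $d\ge1$, every generic pattern is solvable for every continuous map $f\colon K\to\R^d$. Moreover, for every $k$, the fraction of patterns of size $k$ that are not generic is at most $C_N/k$, where $C_N$ depends only on $N$.
\end{thm}

The exceptional set here does not depend on $f$, and generic patterns are easy to write down. For example, put $B=N^3N!$ and take any $k\ge B^{N+1}$. Reserve one vertex in each color, including those outside $V^\circ$. Give the other vertices the multiplicities $B^2,B^3,B^4,\dots$, and let the reserved vertices complete each color to size $k$. In increasing order, the multiplicities on $V^\circ$ grow by a factor of at least $B$ at each step, so this pattern is generic.

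The constant $C_N$ is large. Once the positions of the points are fixed, the dependence on $N$ becomes polynomial.

\begin{thm}\label{thm:polynomial}
For every affine map $f\colon K\to\R^d$ and every $k$, the fraction of patterns of size $k$ that are not solvable for $f$ is at most
\[
C_d\,\frac{N^{d^2+d+5}}{k},
\]
where $C_d$ depends only on $d$.
\end{thm}

Thus, as $k\to\infty$, Conjecture~\ref{conj:BL} holds for almost all $k$-point multisets supported on any given sets with at most $k^{1/(d^2+d+6)}$ points in total.

Both theorems come from a geometric statement that holds for all patterns. We say that a color $i$ is \emph{free} at $x\in\R^d$ if $x\in f(\tau)$ for some face $\tau$ with no vertex of color~$i$. We call $x$ a \emph{corner} if at least $d$ of the $d+1$ colors are free at~$x$.

\begin{thm}\label{thm:corner}
For every continuous map $f\colon K\to\R^d$ and every pattern $w$ of positive size, there is a corner $x$ such that $w$ is a nonnegative real combination of facets $\sigma$ with $x\in f(\sigma)$.
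\end{thm}

The number $d$ of free colors is best possible: if $f$ maps $K$ homeomorphically onto a $d$-simplex, then there is no point at which all colors are free.

\smallskip

We now return to Problem~\ref{prob:weak}, where the points may be distinct. For random color classes, the radius tends to zero along all values of $k$.

\begin{thm}\label{thm:random}
Let $\mu_1,\dots,\mu_{d+1}$ be Borel probability measures on $\R^d$ with bounded supports, and let $\eps>0$. There is a constant $C$ such that the following holds for every $k$. If $Q_i$ consists of $k$ samples from $\mu_i$, and all samples are independent, then with probability at least $1-C/\sqrt k$ there is a complete system of disjoint transversals whose convex hulls all meet one ball of radius~$\eps$.

If the measures have finite supports, then one may take $\eps=0$.
\end{thm}

A simpler argument gives a worst-case bound for a set of $k$ of positive density.

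\begin{thm}\label{thm:rough}
For every $d\ge1$ and $\eps>0$, there is a positive integer $M$ such that $R(d,k)\le\eps$ whenever $k>M$ and one of $k$, $k+1$ is coprime to~$M$.
\end{thm}

These results fall short of the full conjecture in two ways. Theorems~\ref{thm:generic} and~\ref{thm:polynomial} need large multiplicities, so they give no new exact case for sets of distinct points. Also, we do not prove that $R(d,k)\to0$ along all $k$.

The only deep topological tool that we use is the theorem of~\cite{BMZ}. Repeating vertices in order to reach a prime number of parts is an idea of Frick and Sober\'on~\cite{FS}; we use none of the results of that paper, whose main proof is incomplete according to its erratum. Mapping the extra faces back into $K$ before applying~\cite{BMZ} is also the device of~\cite{Sob}, where a different map serves a different purpose. Our rounding step is an instance of the absorbing method~\cite{RRS}, and is related to the lattice arguments of~\cite{Kh,KM}.

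Section~\ref{sec:idea} explains the plan of the proof. Theorem~\ref{thm:corner} is proved in Section~\ref{sec:corner}, and Theorems~\ref{thm:generic} and~\ref{thm:polynomial} in Section~\ref{sec:rounding}. Section~\ref{sec:weak} contains the results on Problem~\ref{prob:weak} and describes the case that remains.

\subsection*{Notation}
We write $[m]=\{1,\dots,m\}$, and $e_v$, $v\in V$, for the standard basis of $\R^V$. A vector in $\R^V$ is \emph{balanced} if its coordinate sums over $V_1,\dots,V_{d+1}$ are equal, and this common sum is its \emph{size}. For $J\subset[d+1]$, the join of the sets $V_i$, $i\in J$, is denoted by $K_J$. Given $f$ and $x\in\R^d$, we put
\[
\A(x)=\{\sigma:\ \sigma\text{ is a facet of $K$ and }x\in f(\sigma)\},
\]
and let $C(x)\subset\R^V$ be the convex cone generated by $\A(x)$.

\section{General idea behind the results}\label{sec:idea}

A pattern is solvable if and only if it lies in the semigroup generated by $\A(x)$ for some~$x$. We first place it in the cone $C(x)$ and then round.

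\medskip
\noindent\textbf{Why rounding can fail.}
Take three colors with vertices labeled $0$ and $1$, and suppose that $\A(x)=\{000,011,101,110\}$. The pattern with all six multiplicities equal to $m$ lies in $C(x)$. For odd $m$, it is not a sum of these facets, since each of them uses an even number of vertices labeled~$1$. Such a parity obstruction survives however large $m$ is, so the choice of $x$ matters.

\medskip
\noindent\textbf{What a free color does.}
If $x\in f(\tau)$ and $\tau$ misses color $i$, then $\tau$ can be completed by any vertex of that color. A reserve of copies of $\tau$ therefore absorbs any small rounding error in color~$i$. One color can always be rounded without error, so $d$ free colors are enough. Genericity keeps $w$ away from the boundary of $C(x)$, which lets us set the reserve aside.

\medskip
\noindent\textbf{How to find a corner.}
The theorem of~\cite{BMZ} produces one more face than we need, and this face is usually discarded. We use it as follows. Each color that it contains is missing from one of the other faces, and so is free. We arrange the map so that all but one of the remaining colors are free as well.

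\section{Existence of corners}\label{sec:corner}

We use the optimal colored Tverberg theorem in the following form; see also~\cite[Theorem~2]{Sob}.

\begin{prp}[Blagojevi\'c, Matschke, Ziegler~\cite{BMZ}]\label{prp:BMZ}
Let $p$ be a prime, let $A_1,\dots,A_{d+1}$ be disjoint sets of $p-1$ elements each, and let $o$ be one more vertex. For every continuous map
\[
F\colon\{o\}*A_1*\dots*A_{d+1}\to\R^d,
\]
there are $p$ pairwise disjoint faces whose images have a common point.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Let $k\ge1$ be the size of $w$. By Dirichlet's theorem, there is a positive integer $\lambda$ such that $p=\lambda k+1$ is prime. Let $A_i$ consist of $\lambda w_v$ distinct copies of each $v\in V_i$, so that $|A_i|=p-1$. Put $L=A_1*\dots*A_{d+1}$, and let $\pi\colon L\to K$ be the simplicial map that sends each copy to its original. For a face $\sigma$ of $L$, denote its set of colors by $J(\sigma)$.

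For a proper subset $J$ of $[d+1]$, define
\[
J^+=J\cup\big\{\min([d+1]\setminus J)\big\}.
\]
This operation is monotone. Indeed, if $I\subset J$, then the smallest color outside $I$ either belongs to $J$ or is also the smallest color outside $J$. In both cases $I^+\subset J^+$.

\medskip
We extend $\pi$ to a continuous map $g$ into $K$, defined on $L$ and on the simplices $o*\sigma$ with $|\sigma|\le d$, such that
\begin{equation}\label{eq:carrier}
g(o*\sigma)\subset K_{J(\sigma)^+}.
\end{equation}
The construction is by induction on $j=|\sigma|$. For $j=0$, send $o$ to any vertex of $V_1$. For $1\le j\le d$, the boundary of $o*\sigma$ is a $(j-1)$-sphere. It consists of $\sigma$ and the simplices $o*\sigma'$ with $\sigma'\subsetneq\sigma$. By monotonicity, $g$ already maps it into $K_{J(\sigma)^+}$. This complex is a join of $j+1$ nonempty sets, so it is $(j-1)$-connected. Hence $g$ extends over $o*\sigma$ as required.

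Since $\R^d$ is contractible, $f\circ g$ extends over the remaining simplices to a continuous map $F\colon\{o\}*L\to\R^d$. By Proposition~\ref{prp:BMZ}, there are $p$ pairwise disjoint faces whose images contain a common point $x$. At most one of these faces contains $o$. Thus we obtain pairwise disjoint faces $\sigma_1,\dots,\sigma_{p-1},\sigma$ of $L$, where $\sigma$ may be empty, such that
\[
x\in f(\pi(\sigma_j))\quad\text{for }1\le j\le p-1,
\qquad\text{and}\qquad
x\in F(o*\sigma).
\]

\medskip
Let us check that $x$ is a corner. Suppose that $i\in J(\sigma)$. Only $p-2$ vertices of $A_i$ lie outside $\sigma$, so one of $\sigma_1,\dots,\sigma_{p-1}$ has no vertex of color $i$. Therefore $i$ is free at $x$. If $J(\sigma)=[d+1]$, this shows that all colors are free. Otherwise, \eqref{eq:carrier} gives $x\in f(K_{J(\sigma)^+})$, so every color outside $J(\sigma)^+$ is free too. This accounts for all colors except the single element of $J(\sigma)^+\setminus J(\sigma)$.

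Finally, since $|A_i|=p-1$, we can enlarge $\sigma_1,\dots,\sigma_{p-1}$ to facets that partition the vertex set of $L$. Their images under $\pi$ belong to $\A(x)$ and sum to $\lambda w$. Hence $w\in C(x)$.
\end{proof}

\section{Rounding at a corner}\label{sec:rounding}

Let $x$ be a corner, and choose a color $i_0$ such that all other colors are free at $x$. For each $i\ne i_0$, choose a face $\tau_i$ with $x\in f(\tau_i)$ that has no vertex of color $i$. After enlarging it, we may assume that it uses all other colors. Then $\tau_i+e_v\in\A(x)$ for every $v\in V_i$. Define the \emph{reserve} at $x$ by
\begin{equation}\label{eq:reserve}
z=N\sum_{i\ne i_0}\ \sum_{v\in V_i}(\tau_i+e_v).
\end{equation}
It is a sum of at most $N^2$ facets.

\begin{lem}\label{lem:absorb}
If $w$ is a pattern and $w-z\in C(x)$, then $w$ is a sum of facets from $\A(x)$. In particular, $w$ is solvable for $f$.
\end{lem}

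\begin{proof}
By Carath\'eodory's theorem for cones,
\[
w-z=\sum_{1\le l\le m}c_l\sigma_l,
\qquad\text{where } m\le N,\quad c_l\ge0,\quad \sigma_l\in\A(x).
\]
The vector
\[
y=w-z-\sum_{1\le l\le m}\lfloor c_l\rfloor\sigma_l=\sum_{1\le l\le m}(c_l-\lfloor c_l\rfloor)\sigma_l
\]
is integral, nonnegative, and balanced. Its size $s$ is at most $N$.

Every vertex $v\in V_{i_0}$ with $y_v>0$ belongs to one of the facets $\sigma_l$. Choose such a facet and call it $\sigma^v$. Put
\[
y'=\sum_{v\in V_{i_0},\ y_v>0}y_v\,\sigma^v
\qquad\text{and}\qquad
u=y-y'.
\]
Then $y'$ is a pattern of size $s$ that agrees with $y$ on $V_{i_0}$. Hence $u$ is an integer vector that vanishes on $V_{i_0}$, has sum zero on each $V_i$, and satisfies $u_v\ge-N$ for all $v$. Because the sums are zero,
\[
\sum_{v\in V_i}u_v(\tau_i+e_v)=\sum_{v\in V_i}u_ve_v
\qquad\text{for every } i\ne i_0.
\]
Adding these identities to~\eqref{eq:reserve} gives an expression for $z+u$, and so
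\[
w=\sum_{1\le l\le m}\lfloor c_l\rfloor\sigma_l\ +\ y'\ +\ \sum_{i\ne i_0}\ \sum_{v\in V_i}(N+u_v)(\tau_i+e_v).
\]
The right-hand side is a nonnegative integer combination of facets from $\A(x)$. The number of facets in it equals the size of $w$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:generic} and~\ref{thm:polynomial}}

We need a simple counting estimate.

\begin{lem}\label{lem:lines}
Let $v\ne v'$ be vertices of the same color. Suppose that a set $\mathcal B$ of patterns of size $k$ has at most $t$ elements on every line parallel to $e_v-e_{v'}$. Then $\mathcal B$ contains at most a $tN/k$ fraction of all patterns of size $k$.
\end{lem}

\begin{proof}
Let $m\ge2$ be the number of vertices of this color. The lines parallel to $e_v-e_{v'}$ that contain a pattern of size $k$ correspond to the patterns obtained by merging $v$ and $v'$. The ratio of the number of these lines to the number of patterns is therefore
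\[
\binom{k+m-2}{m-2}\Big/\binom{k+m-1}{m-1}=\frac{m-1}{k+m-1}\le\frac Nk.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Put $T=N^3N!$. Restriction to $V^\circ$ is a linear isomorphism from the space of balanced vectors onto $\R^{V^\circ}$, and we work in these coordinates. Facets are then $0/1$ vectors.

Call a linear hyperplane \emph{elementary} if it is spanned by $0/1$ vectors. By Cramer's rule, it has a normal vector whose entries are, up to sign, minors of a $0/1$ matrix of order less than $N$. These entries are integers of absolute value at most $N!$. In particular, a generic pattern lies in no elementary hyperplane.

Let $w$ be generic. By Theorem~\ref{thm:corner}, there is a corner $x$ with $w\in C(x)$. The cone $C(x)$ is full-dimensional, since otherwise its span could be extended by standard basis vectors to an elementary hyperplane containing $w$. Hence $C(x)$ is an intersection of halfspaces $\{y:\iprod{a}{y}\ge0\}$ bounded by elementary hyperplanes, with normals $a$ as above.

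For each of these normals, $\iprod{a}{w}\ge0$, so genericity gives $\iprod{a}{w}\ge T$. On the other hand, $\iprod{a}{\sigma}\le N\cdot N!$ for every facet $\sigma$. Thus the reserve at $x$ satisfies $\iprod{a}{z}\le T$. It follows that $w-z\in C(x)$, and $w$ is solvable by Lemma~\ref{lem:absorb}.

\medskip
It remains to count the patterns that are not generic. Taking $C_N\ge T$, we may assume that $k\ge T$. Fix a coefficient vector $a$ as in Definition~\ref{dfn:generic}, and extend it by zero to $V$.

If $a$ is constant on each color, then it vanishes on $V_2,\dots,V_{d+1}$ and is nonzero on $V_1$. In this case $|\iprod{a}{w}|\ge k\ge T$ for every pattern of size $k$. Otherwise, $a_v\ne a_{v'}$ for two vertices of the same color. Then each line parallel to $e_v-e_{v'}$ contains at most $2T$ patterns with $|\iprod{a}{w}|<T$. There are at most $(2\,N!+1)^N$ choices of $a$, so Lemma~\ref{lem:lines} gives the claim with $C_N=2TN(2\,N!+1)^N$.
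\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
We may assume that $k\ge2N^2$, as otherwise the bound exceeds $1$ for $C_d\ge2$. Put $t=2(d+1)N^2$. Call a pattern $w$ of size $k$ \emph{shallow} if there are a point $x$ and vertices $v,v'$ of the same color such that
\begin{equation}\label{eq:shallow}
w\in C(x)\qquad\text{and}\qquad w+t(e_v-e_{v'})\notin C(x).
\end{equation}

First, we show that a pattern $w$ that is not shallow is solvable. Take a corner $x$ with $w\in C(x)$. Let $z$ be the reserve at $x$, and let $s\le N^2\le k/2$ be its size. Consider
\[
u=\frac{(s/k)\,w-z}{1-s/k}.
\]
This vector has sum zero on each color, and $\|u\|_1\le4(d+1)s\le2t$. Consequently, $u$ is a convex combination of the zero vector and vectors $t(e_v-e_{v'})$ with $v,v'$ of the same color. Since $w$ is not shallow and $C(x)$ is convex, $w+u\in C(x)$. Hence
\[
w-z=(1-s/k)(w+u)\in C(x),
\]
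and Lemma~\ref{lem:absorb} applies.

\medskip
Second, we count the shallow patterns. The complex $K$ has at most $N^{d+1}$ facets. The image of each of them is a polytope with at most $d+1$ vertices, so it is an intersection of $\mathcal O_d(1)$ closed halfspaces. The set $\A(x)$ is constant on each face of the arrangement of the bounding hyperplanes. An arrangement of $h\ge1$ hyperplanes in $\R^d$ has $\mathcal O_d(h^d)$ faces; see~\cite[Chapter~6]{Mat}. Therefore there are $\mathcal O_d(N^{d(d+1)})$ distinct cones $C(x)$.

Fix one of these cones and one of the at most $N^2$ pairs $v,v'$. A line parallel to $e_v-e_{v'}$ meets the cone in an interval, so it contains at most $t$ patterns satisfying~\eqref{eq:shallow}. By Lemma~\ref{lem:lines}, the fraction of shallow patterns is at most
\[
\mathcal O_d\big(N^{d(d+1)}\big)\cdot N^2\cdot\frac{tN}{k}=\mathcal O_d\Big(\frac{N^{d^2+d+5}}{k}\Big).\qedhere
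\]
\end{proof}

\subsection{Algorithmic aspects}
Fix $d$, and let $f$ be affine with rational vertex images. If $w$ is generic, or is not shallow and has size $k\ge2N^2$, then a solution can be found in time polynomial in the input length, with the multiplicities written in binary.

To see this, form the arrangement from the last proof using the images of all faces of $K$, and pick a point in each of its polynomially many faces. For each such point that is a corner, form a reserve $z$ and test by linear programming whether $w-z\in C(x)$. The proofs above show that some test succeeds. A basic feasible solution is then rounded as in Lemma~\ref{lem:absorb}. The output is a list of facets with their multiplicities. The prime $p$ never has to be computed.

\section{The weak colorful Tverberg problem}\label{sec:weak}

We pass from point sets to patterns by the following observation. If every point is moved by at most $\eps$ and the new transversals have a common point $x$ in their convex hulls, then the ball of radius $\eps$ centered at $x$ meets the convex hulls of the original transversals.

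\begin{proof}[Proof of Theorem~\ref{thm:random}]
Split the support of $\mu_i$ into finitely many Borel sets of diameter at most $\eps$, and discard those of measure zero. Let $V_i$ index the remaining sets. Define an affine map $f$ by choosing a point $f(v)$ in the set indexed by $v$. If the supports are finite, use singletons as these sets.

Let $w_v$, for $v\in V_i$, be the number of points of $Q_i$ in the set indexed by $v$. Almost surely, $w$ is a pattern of size $k$. By Theorem~\ref{thm:generic} and the observation above, it suffices to show that $w$ is generic with probability $1-\mathcal O(k^{-1/2})$.

Put $T=N^3N!$ and assume, as we may, that $k\ge T$. Fix a coefficient vector $a$ as in Definition~\ref{dfn:generic}, extended by zero to $V$. If $a$ is constant on each color, then $|\iprod{a}{w}|\ge T$, as before. Otherwise, $a$ is not constant on some $V_i$. Condition on the samples of all other colors. Then $\iprod{a}{w}$ is a constant plus a sum of $k$ independent, identically distributed, bounded random variables of positive variance. By the Berry--Esseen theorem, it falls in the interval $(-T,T)$ with probability $\mathcal O(k^{-1/2})$, uniformly in the conditioning. Summing over the finitely many vectors $a$ finishes the proof.
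\end{proof}

For the worst case, we need two more facts.

\begin{enumerate}
\item[(a)] There is $N(d,\eps)$ such that $R(d,k)\le\eps$ whenever all patterns of size $k$ on at most $N(d,\eps)$ vertices are solvable for all affine maps. Indeed, scale the union of the color classes to lie in a unit ball with diameter at most $1$, and move each point to a nearest point of a fixed $\eps$-net of this ball.
\item[(b)] Solvability depends on $f$ only through the collection $\{\A(x):x\in\R^d\}$. For a bounded number of vertices, there are finitely many such collections, up to relabeling.
\end{enumerate}

By~(a), Theorem~\ref{thm:rough} follows from the next exact statement.

\begin{prp}\label{prp:periodic}
For all $d$ and $N_0$, there is a positive integer $M$ with the following property. If $k>M$ and one of $k$, $k+1$ is coprime to $M$, then every pattern of size $k$ on at most $N_0$ vertices is solvable for every continuous map.
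\end{prp}

\begin{proof}
Let $S$ be the set of sizes of those patterns on at most $N_0$ vertices that are not solvable for some continuous map. Membership in the semigroup generated by a fixed finite set of integer vectors is expressible in Presburger arithmetic, that is, by a first-order formula over the nonnegative integers with addition. By~(b), so is membership in $S$. By the theorem of Ginsburg and Spanier~\cite{GS}, a set of nonnegative integers definable in this way is eventually periodic. Hence there is $M\ge1$ such that $k\in S$ implies $k+M\in S$ for all $k>M$.

The topological form of Conjecture~\ref{conj:BL} holds when $k+1$ is prime, by Proposition~\ref{prp:BMZ}, and when $k$ is prime, by~\cite[Theorem~1]{Sob}. It says that if each color has exactly $k$ vertices, then the all-ones pattern is solvable for every continuous map. Replacing each vertex $v$ by $w_v$ copies, we see that $S$ contains no such $k$.

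Now suppose that $k\in S$, $k>M$, and $k+\eta$ is coprime to $M$ for some $\eta\in\{0,1\}$. By Dirichlet's theorem, $k+jM+\eta$ is prime for some $j\ge0$. But $k+jM\in S$, a contradiction.
\end{proof}

\subsection{The remaining case}
The asymptotic form of Problem~\ref{prob:weak} is equivalent to an exact statement about patterns.

\begin{prp}\label{prp:equivalence}
For a fixed $d$, the following assertions are equivalent:
\begin{enumerate}
\item $R(d,k)\to0$ as $k\to\infty$.
\item For every choice of $V_1,\dots,V_{d+1}$ and every affine map $f\colon K\to\R^d$, all patterns of sufficiently large size are solvable for $f$.
\end{enumerate}
\end{prp}

\begin{proof}
Assume~(2). By~(b), the threshold on the size can be chosen to depend only on $d$ and the number of vertices. Then~(a) gives~(1).

Assume~(1), and fix $f$. There are finitely many families of facets, and the images of facets are compact. Hence there is $\delta>0$ such that any family of facets whose images all meet one ball of radius $\delta$ has a common point in its images. Every pattern of size $k$ with $R(d,k)\cdot\diam f(K)<\delta$ is therefore solvable.
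\end{proof}

By Theorem~\ref{thm:generic} and Proposition~\ref{prp:periodic}, a large pattern that violates~(2) must be special in two ways. It lies within a bounded distance of one of finitely many hyperplanes, and both $k$ and $k+1$ have a bounded prime factor. Our rounding does not reach these patterns, because the cone $C(x)$ may leave no room for the reserve.

\begin{problem}
Fix $d$ and $N$. Is every pattern of sufficiently large size solvable for every affine map?
\end{problem}

\end{document}
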